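\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}

\title{Direct CP Violation and the Size of New Physics\\
in the $B^0_s\to D_s^\mp K^\pm$ System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LHCb fits of $B^0_s\to D_s^\mp K^\pm$ decays assume that there is no direct CP violation. For this reason, Fleischer and Malami set the strong phases of New Physics to zero when applying their model-independent strategy to the data. We remove this restriction. First, we calculate how the LHCb fit responds to direct CP violation and invert the published Run~2 result. This gives what is, to our knowledge, the first constraint on the direct asymmetry of $B_s^0\to D_s^-K^+$: $a_c=0.01\pm0.03$ if the strong phase $\delta_s$ between the two decay paths is small, and $|a_c|<0.18$ at 90\% C.L.\ for any $\delta_s$. The extracted angle $\gamma$ is fairly stable, whereas a charge asymmetry of 1\% shifts $\delta_s$ by about $7^\circ$. Second, we derive a necessary and sufficient condition on the sizes of the new amplitudes, up to 70\% of the Standard Model ones. It holds for any number of contributions with arbitrary weak and strong phases, and extends to multi-body final states. It shows that strong phases cannot reduce the required amount of New Physics, and gives the minimum in closed form.
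\end{abstract}

\section{Introduction}

Both $B_s^0$ and $\bar B_s^0$ mesons decay to $f=D_s^-K^+$ and to $\bar f=D_s^+K^-$, through the tree transitions $b\to c\bar us$ and $b\to u\bar cs$. In the Standard Model (SM), mixing-induced interference between these paths measures $\phi_s+\gamma$ without hadronic input \cite{ADK,RF,DeB}. Here $\phi_s$ is the $B_s^0$--$\bar B_s^0$ mixing phase.

Let $\eta=+1,-1$ for the final states $F=f,\bar f$, and $q=+1,-1$ for an initial $B_s^0,\bar B_s^0$. We neglect CP violation in mixing and in the $D_s$ decays. The four rates are then
\begin{equation}\label{rate}
\Gamma(t)\propto e^{-\Gamma_st}\Big[(1+\eta\cA)\cosh(y_s\Gamma_st)+d_F\sinh(y_s\Gamma_st)
+q\,(c_F\cos\Delta M_st-s_F\sin\Delta M_st)\Big],
\end{equation}
with $y_s=\Delta\Gamma_s/(2\Gamma_s)=0.065$. In terms of $A_F=A(B_s^0\to F)$ and $\bar A_F=e^{-i\phi_s}A(\bar B_s^0\to F)$,
\begin{equation}\label{coeff}
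1+\eta\cA=\frac{|A_F|^2+|\bar A_F|^2}{\cal N},\quad
c_F=\frac{|A_F|^2-|\bar A_F|^2}{\cal N},\quad
-d_F+is_F=\frac{2A_F^*\bar A_F}{\cal N},
\end{equation}
where ${\cal N}=\frac12\sum_F(|A_F|^2+|\bar A_F|^2)$. Dividing $c_F,s_F,d_F$ by $1+\eta\cA$ gives the usual observables $C_F,S_F,A_F^{\Delta\Gamma}$, with the LHCb signs. The SM predicts a vanishing charge asymmetry $\cA$ and $c_f=-c_{\bar f}$.

Fleischer and Malami \cite{FMproc,FM1,FM2} linked the large Run~1 value $\gamma=(128^{+17}_{-22})^\circ$ \cite{Run1} to branching ratios lying below the factorisation predictions. They parametrised New Physics (NP) by one extra amplitude per path and found numerically that contributions as small as about 30\% could describe the data. Their formalism contains NP strong phases, but these were set to zero in the application, to match the assumptions of the LHCb fit.

The Run~2 result $\gamma=(74\pm12)^\circ$ \cite{Run2} has since removed the tension in $\gamma$. The rate deficits \cite{Bordone} remain unexplained and have been analysed in effective theories \cite{Meiser,Araz,Guo}. Direct CP asymmetries could distinguish NP from hadronic effects \cite{Gershon}, and LHCb has now measured the asymmetry of the $b\to c\bar ud$ mode $B_s^0\to D_s^-\pi^+$ \cite{Dspi}. For $B_s^0\to D_s^\mp K^\pm$, direct CP violation is still neglected \cite{Run2,Comb}. The asymmetries in $B^\pm\to DK^\pm$ involve other amplitudes and do not fix it in a model-independent way.

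We therefore ask two questions. What do the published fits say about direct CP violation in this system? And how large must NP be when its strong phases are arbitrary?

\section{Determining the direct CP asymmetries and the angle $\gamma$}

For any coefficient we write $x_\pm=(x_f\pm x_{\bar f})/2$. By Eq.~(\ref{coeff}), the direct asymmetries of the $b\to c$ and $b\to u$ paths are
\begin{equation}\label{adir}
a_c\equiv\frac{|A_f|^2-|\bar A_{\bar f}|^2}{|A_f|^2+|\bar A_{\bar f}|^2}=\frac{c_++\cA}{1+c_-},\qquad
a_u\equiv\frac{|A_{\bar f}|^2-|\bar A_f|^2}{|A_{\bar f}|^2+|\bar A_f|^2}=\frac{c_+-\cA}{1-c_-}.
\end{equation}
The strong phase and the effective weak phase are defined by
\begin{equation}\label{phases}
\arg(-d_F+is_F)=\eta\,\delta_s-(\phi_s+\gamma_{\rm eff}).
\end{equation}
Equation~(\ref{coeff}) also implies $c_F^2+s_F^2+d_F^2=(1+\eta\cA)^2$. The difference and sum of these two identities read
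\begin{align}
c_+c_-+s_+s_-+d_+d_-&=\cA,\label{diff}\\
c_+^2+c_-^2+s_+^2+s_-^2+d_+^2+d_-^2&=1+\cA^2.\label{sum}
\end{align}

LHCb fits Eq.~(\ref{rate}) with $\cA=0$ and $c_F=\eta\hat C$, fixing the relative normalisation of $f$ and $\bar f$ to a separately calibrated detection asymmetry. The five fit parameters $\hat C$, $\hat S_F$ and $\hat D_F\equiv A_F^{\Delta\Gamma}$ are not required to satisfy Eqs.~(\ref{diff}) and (\ref{sum}). These identities are thus available to constrain the omitted quantities $c_+$ and $\cA$, once we know what the fit returns when they are nonzero.

\paragraph{Response of the fit.}
In a large sample, a likelihood fit converges to the point where the score, averaged over the true distribution, vanishes \cite{White}. Put $\tau=\tanh(y_s\Gamma_st)$, and let $\langle\cdots\rangle$ be the time average with weight $\epsilon(t)e^{-\Gamma_st}\cosh(y_s\Gamma_st)$, where $\epsilon$ is the acceptance. Relative to this weight, the true and fitted untagged distributions are proportional to
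\begin{equation}
N_F=1+\eta\cA+d_F\tau,\qquad \hat N_F=1+\hat D_F\tau .
\end{equation}
We work to leading order in $|\hat D_F|\langle\tau\rangle\lesssim0.03$, in the squared tagging dilution (the tagging power is 6\%), and in $\Gamma_s/\Delta M_s\simeq0.04$. The detection and production asymmetries, both below 1\%, are common to the two distributions and can be dropped.

The likelihood is the product of the untagged part and the probability of the tag given $F$ and $t$. At this order, the first factor determines $\hat D_\pm$. Its score equations are
\begin{equation}
\sum_F\Big\langle\frac{N_F-\nu\hat N_F}{\hat N_F}\,\tau\Big\rangle=0,\qquad
\sum_F\eta\,\Big\langle\frac{N_F-\nu\hat N_F}{\hat N_F}\,\tau\Big\rangle=0,
\end{equation}
where $\nu$ is fixed by $\sum_F\langle N_F-\nu\hat N_F\rangle=0$. We replace the denominators by 1, which neglects terms of order $\cA\hat D_\pm$ in the result. The function $1-\nu+(d_+-\nu\hat D_+)\tau$ is then orthogonal to both $1$ and $\tau$, so $\nu=1$ and $d_+=\hat D_+$. The second equation becomes $\cA\langle\tau\rangle=(\hat D_--d_-)\langle\tau^2\rangle$. With
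\begin{equation}
k=\frac{\langle\tau\rangle}{\langle\tau^2\rangle},\qquad
v=1-\frac{\langle\tau\rangle^2}{\langle\tau^2\rangle},
\end{equation}
we obtain $\hat D_-=d_-+k\cA$ and $\langle N_F/\hat N_F\rangle=1+\eta v\cA$.

Next let $o_F=c_F\cos\Delta M_st-s_F\sin\Delta M_st$, and let $\hat o_F$ be its fitted counterpart. The mean tag is proportional to $o_F/N_F$ in the data and to $\hat o_F/\hat N_F$ in the model. In terms of the residual $r_F=o_F-\hat o_FN_F/\hat N_F$, the remaining score equations are
\begin{equation}
\langle r_F\sin\Delta M_st\rangle=0,\qquad \sum_F\eta\,\langle r_F\cos\Delta M_st\rangle=0 .
\end{equation}
Averaging over the fast oscillations, we arrive at the relation between true and fitted coefficients:
\begin{equation}\label{response}
c_-=\hat C,\qquad d_+=\hat D_+,\qquad d_-=\hat D_--k\cA,\qquad s_F=(1+\eta v\cA)\,\hat S_F .
\end{equation}

The factor $k$ is of order $1/y_s$. It is known that $d_-$ produces a time-integrated charge asymmetry of order $y_sd_-$ \cite{DeB}. A fit with fixed normalisation therefore reads a true charge asymmetry as a much larger change of $d_-$.

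\paragraph{Calibration.}
The published errors test this description. For $n_{\rm sig}$ background-free events, the untagged likelihood gives
\begin{equation}\label{fisher}
\sigma^{-2}(\hat D_-)=n_{\rm sig}\langle\tau^2\rangle,\qquad
\sigma^{-2}(\hat D_+)=n_{\rm sig}\,v\,\langle\tau^2\rangle .
\end{equation}
Hence $\hat D_f$ and $\hat D_{\bar f}$ should have the correlation $(1-v)/(1+v)$, whereas they would be uncorrelated if the two final states were normalised separately. LHCb finds the correlation $0.501$, with statistical errors $0.134$ and $0.125$ \cite{Run2}. This corresponds to $\sigma(\hat D_+)=0.112$, $\sigma(\hat D_-)=0.065$ and $v=0.33$.

For an acceptance with a sharp threshold at $t_0$ and $\tau\simeq y_s\Gamma_st$, we have
\begin{equation}
v=\frac{1}{1+m^2},\qquad k=\frac{m}{y_s(1+m^2)},\qquad m=1+\Gamma_st_0 .
\end{equation}
The value $v=1/3$ gives $t_0=0.63$\,ps and $k=7.3$. With the published yield $n_{\rm sig}=20949$, Eq.~(\ref{fisher}) then predicts the errors $0.107$ and $0.062$. Both lie just 5\% below the actual errors, which include background.

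The value of $k$ depends little on the acceptance: it falls only from $7.7$ to $6.2$ as $t_0$ goes from $0$ to $1.5$\,ps. We use $v=1/3$ and $k=7$, and vary $k$ between 6 and 8.

\paragraph{Results.}
The Run~2 coefficients \cite{Run2} give
\begin{gather}
\hat C=0.791\pm0.065,\qquad \hat S_+=-0.537\pm0.064,\qquad \hat S_-=-0.034\pm0.064,\nonumber\\
\hat D_+=-0.177\pm0.126,\qquad \hat D_-=0.126\pm0.086 .\label{data}
\end{gather}
Each sum and difference has been assigned the mean of the two published systematic errors, which is the largest value possible for any correlation between them. We neglect correlations among the five quantities in Eq.~(\ref{data}), of which the largest statistical one is $0.15$, and propagate errors linearly.

Inserting Eq.~(\ref{response}) into Eq.~(\ref{diff}) and dropping a term below $10^{-4}$, we find $c_+=(K\cA-Q)/\hat C$, where
\begin{equation}
Q=\hat S_+\hat S_-+\hat D_+\hat D_-=-0.004\pm0.041,\qquad
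K=1+k\hat D_+-v(\hat S_+^2+\hat S_-^2).
\end{equation}
Equation~(\ref{adir}) now yields
\begin{equation}\label{result}
a_c=\frac{(K+\hat C)\cA-Q}{\hat C(1+\hat C)},\qquad
a_u=\frac{(K-\hat C)\cA-Q}{\hat C(1-\hat C)} .
\end{equation}
The central value $K=-0.34$ gives $a_c=0.003+0.32\,\cA$. At fixed $\cA$, the error is dominated by
\begin{equation}
\sigma(a_c)=\frac{\big[\hat S_+^2\sigma^2(\hat S_-)+\hat D_+^2\sigma^2(\hat D_-)+d_-^2\sigma^2(\hat D_+)\big]^{1/2}}{\hat C(1+\hat C)} .
\end{equation}

The remaining unknown $\cA$ is bounded by Eq.~(\ref{sum}). Dropping $c_+^2$ and $s_-^2$, and using $s_+\simeq\hat S_+$, we get
\begin{equation}\label{L}
L\equiv\big[\hat C^2+\hat S_+^2+\hat D_+^2+(\hat D_--k\cA)^2\big]^{1/2}\le\sqrt{1+\cA^2}.
\end{equation}
Numerically, $L^2=0.945+d_-^2$ and $\sigma(L)=(0.0043+0.0074\,d_-^2)^{1/2}/L$. Table~\ref{tab} lists the number $n_\sigma$ of standard deviations by which this inequality is violated, along with the results of Eqs.~(\ref{phases}) and (\ref{result}).

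\begin{table}[t]
\centering
\begin{tabular}{rrcrccc}
\hline
$\cA$ & $d_-$ & $n_\sigma$ & $\delta_s$ & $\phi_s+\gamma_{\rm eff}$ & $a_c$ & $a_u$\\
\hline
$-0.07$ & $0.616$ & $2.0$ & $-48^\circ$ & $81^\circ$ & $-0.020\pm0.061$ & $+0.50\pm0.54$\\
$-0.03$ & $0.336$ & $0.4$ & $-30^\circ$ & $75^\circ$ & $-0.007\pm0.040$ & $+0.23\pm0.35$\\
$0$ & $0.126$ & -- & $-13^\circ$ & $72^\circ$ & $+0.003\pm0.029$ & $+0.02\pm0.25$\\
$0.02$ & $-0.014$ & -- & $0^\circ$ & $72^\circ$ & $+0.009\pm0.027$ & $-0.11\pm0.23$\\
$0.07$ & $-0.364$ & $0.5$ & $32^\circ$ & $79^\circ$ & $+0.025\pm0.042$ & $-0.45\pm0.38$\\
$0.11$ & $-0.644$ & $2.2$ & $49^\circ$ & $85^\circ$ & $+0.038\pm0.063$ & $-0.73\pm0.58$\\
\hline
\end{tabular}
\caption{The Run~2 fit interpreted for a true charge asymmetry $\cA$, with $k=7$. A dash means that Eq.~(\ref{L}) is satisfied. The phases are central values, up to a simultaneous shift by $180^\circ$. At $\cA=0$ the error on $\phi_s+\gamma_{\rm eff}$ is $12^\circ$, as in Ref.~\cite{Run2}.}
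\label{tab}
\end{table}

Requiring $n_\sigma<1.96$ gives $-0.07<\cA<0.11$. The union of the 95\% intervals for $a_c$ over this range is $-0.14<a_c<0.16$. Each of the two steps fails with probability at most 5\% in the Gaussian approximation, so the coverage is at least 90\%. The least favourable choice, $k=6$, gives our final ranges
\begin{equation}\label{limit}
-0.08<\cA<0.13,\qquad -0.15<a_c<0.18\qquad\text{(90\% C.L.)}.
\end{equation}
They use no hadronic input and no value of $\gamma$ or $\phi_s$. If $\delta_s\simeq0$, as factorisation suggests \cite{RF}, we obtain
\begin{equation}\label{small}
a_c=0.01\pm0.03 .
\end{equation}
For $|\delta_s|\simeq30^\circ$, the central value moves by about $0.02$ and the error grows to $0.04$. The asymmetry $a_u$ remains essentially unconstrained unless $\delta_s$ is restricted.

The two phases behave very differently. A charge asymmetry of 1\% changes $\delta_s$ by about $7^\circ$, so the fitted $\delta_s$ tests factorisation only if direct CP violation is excluded at the percent level. The central value of $\gamma_{\rm eff}$ moves by at most $13^\circ$ across the table, and does not return to the Run~1 value.

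\section{Branching ratio information}

The individual branching ratios were extracted in Refs.~\cite{FMproc,FM1,FM2} assuming that direct CP violation is absent. For the CP averages this assumption is unnecessary. Let ${\cal B}_c$ and ${\cal B}_u$ be the CP-averaged branching ratios of the two paths at $t=0$. By Eq.~(\ref{coeff}), they are proportional to $1+c_-$ and $1-c_-$. Summing Eq.~(\ref{rate}) over $q$ and $F$ and integrating over time gives
\begin{equation}
{\cal B}_{c,u}=\frac{1\pm c_-}{2}\,\frac{1-y_s^2}{1+y_sd_+}\,{\cal B}_\Sigma^{\rm exp},
\end{equation}
where ${\cal B}_\Sigma^{\rm exp}$ is the time-integrated branching ratio summed over both final states. Only $c_-$ and $d_+$ enter, and by Eq.~(\ref{response}) the fit returns both without bias.

Keeping the value ${\cal B}_\Sigma^{\rm exp}=(2.27\pm0.19)\times10^{-4}$ used in Ref.~\cite{FMproc}, we find
\begin{equation}
{\cal B}_c=(2.05\pm0.19)\times10^{-4},\qquad {\cal B}_u=(0.24\pm0.08)\times10^{-4}.
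\end{equation}
Let $b_i={\cal B}_i/{\cal B}_i^{\rm SM}$. Fleischer and Malami obtained $b_c=0.58\pm0.16$ and $b_u=0.50\pm0.26$ from ${\cal B}_c=(1.94\pm0.21)\times10^{-4}$ and ${\cal B}_u=(0.26\pm0.12)\times10^{-4}$. We retain their SM normalisation and its uncertainty, so that
\begin{equation}\label{bnew}
b_c=0.61\pm0.17,\qquad b_u=0.46\pm0.19 .
\end{equation}

\section{Bounding New Physics}

Since $a_u$ may be large, we need bounds that hold for arbitrary strong phases. Let $T$ and $U$ be the SM amplitudes without their weak phases. In full generality,
\begin{equation}\label{amps}
A_f=Tz_c,\quad \bar A_{\bar f}=e^{-i\phi_s}T\bar z_c,\quad
A_{\bar f}=e^{i\gamma}Uz_u,\quad \bar A_f=e^{-i(\phi_s+\gamma)}U\bar z_u .
\end{equation}
The four complex numbers $z_i,\bar z_i$ are independent and equal 1 in the SM. The SM strong phase $\arg(U/T)$ is left free. For each path,
\begin{equation}
|z|^2=b(1+a),\qquad |\bar z|^2=b(1-a),\qquad 2\theta\equiv\arg(\bar z/z)\in(-\pi,\pi].
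\end{equation}
Equation~(\ref{phases}) gives
\begin{equation}\label{thetasum}
\theta_c+\theta_u=\Delta\varphi\equiv\gamma-\gamma_{\rm eff}\quad\text{modulo }180^\circ,
\end{equation}
and we choose $|\Delta\varphi|\le90^\circ$. We measure the size of NP in each path by
\begin{equation}\label{rho}
\rho^2=\tfrac12\big(|z-1|^2+|\bar z-1|^2\big).
\end{equation}
This is the CP-averaged rate that NP alone would produce, in units of the SM rate. For a single NP amplitude, $\bar z=1+\rho e^{i(\delta+\varphi)}$ and $z=1+\rho e^{i(\delta-\varphi)}$. Our $\rho_c$ and $\rho_u$ then coincide with $\bar\rho$ and $\rho$ of Ref.~\cite{FM2}.

\paragraph{The allowed region.}
For each path define angles $G,\Theta\in[0,90^\circ]$ by
\begin{equation}\label{G}
\cos G=\frac{1+b-\rho^2}{2\sqrt b},\qquad \cos2\Theta=\frac{\cos2G}{\sqrt{1-a^2}} .
\end{equation}
\emph{Let $\rho_c,\rho_u<1/\sqrt2$. Amplitudes with these NP sizes that reproduce given values of $b_c,b_u,a_c,a_u$, $\Delta\varphi$ and $\delta_s$ exist if and only if}
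\begin{equation}\label{crit}
\rho_i\ge|1-\sqrt{b_i}|,\qquad |a_i|\le\sin2G_i\quad(i=c,u),\qquad |\Delta\varphi|\le\Theta_c+\Theta_u .
\end{equation}

To prove this, define $\chi\in[0,90^\circ]$ by $\cos2\chi=\sqrt{1-a^2}\cos2\theta$. The same combination governs the bounds on penguin pollution in $B\to\pi\pi$ \cite{Charles,GLSS}. We have $|z+\bar z|^2=2b(1+\cos2\chi)=4b\cos^2\chi$. With $\omega=\arg(z+\bar z)$, Eq.~(\ref{rho}) becomes
\begin{equation}\label{key}
\rho^2=1+b-2\sqrt b\,\cos\chi\cos\omega,\qquad\text{that is,}\qquad \cos G=\cos\chi\cos\omega .
\end{equation}
Hence $\rho\ge|1-\sqrt b|$ and $\chi\le G$. Moreover,
\begin{equation}\label{sinG}
\rho^2=(\sqrt b-\cos G)^2+\sin^2G
\end{equation}
shows that $\sin G\le\rho$, so $G<45^\circ$. It follows that $\sqrt{1-a^2}\cos2\theta\ge\cos2G>0$. This is equivalent to $|a|\le\sin2G$ together with $|\theta|\le\Theta$. Since $\Theta_c+\Theta_u<90^\circ$, Eq.~(\ref{thetasum}) holds without the ambiguity, and necessity follows.

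Conversely, assume Eq.~(\ref{crit}) and split $\Delta\varphi=\theta_c+\theta_u$ with $|\theta_i|\le\Theta_i$. The values $b_i,a_i,\theta_i$ fix $z_i$ and $\bar z_i$ up to a common phase. As $\chi_i\le G_i$, we can choose this phase so that $\cos\omega_i=\cos G_i/\cos\chi_i$, which gives the required $\rho_i$. Finally, $\arg(U/T)$ is chosen to reproduce $\delta_s$. This completes the proof.

\paragraph{Vanishing strong phases are extremal.}
We have $\Theta\le G$, with equality only for $a=0$. If the direct asymmetries are unknown, or restricted to any set containing $a_c=a_u=0$, the allowed region is therefore given by $\rho_i\ge|1-\sqrt{b_i}|$ and
\begin{equation}\label{region}
\arccos\frac{1+b_c-\rho_c^2}{2\sqrt{b_c}}+\arccos\frac{1+b_u-\rho_u^2}{2\sqrt{b_u}}\ \ge\ |\Delta\varphi| .
\end{equation}
Equality forces $a_i=0$ and $\omega_i=0$, hence $\bar z_i=z_i^*$. This is a single NP amplitude per path with zero strong phase. The boundary of the region is thus a branch of the contour found numerically in Refs.~\cite{FMproc,FM1,FM2}. Neither strong phases nor further amplitudes allow a point below it.

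\paragraph{The minimal size.}
Let $\rho_*$ be the smallest possible value of $\max(\rho_c,\rho_u)$, assumed to lie below $1/\sqrt2$, and put $\rho_0=\max_i|1-\sqrt{b_i}|$. Each $G_i$ increases with $\rho_i$. If Eq.~(\ref{region}) holds at $\rho_c=\rho_u=\rho_0$, then $\rho_*=\rho_0$. Otherwise it is saturated at $\rho_c=\rho_u=\rho_*$.

In the latter case, the points $\sqrt{b_c}\,e^{iG_c}$ and $\sqrt{b_u}\,e^{-iG_u}$ are both at distance $\rho_*$ from the point 1. The segment joining them has length $\ell$, and its line is at distance $h$ from the origin, where
\begin{equation}
\ell^2=b_c+b_u-2\sqrt{b_cb_u}\cos\Delta\varphi,\qquad h=\sqrt{b_cb_u}\,|\sin\Delta\varphi|/\ell .
\end{equation}
The origin is at distance $|b_c-b_u|/(2\ell)$ from the perpendicular bisector of the segment. The point 1 lies on this bisector, at unit distance from the origin, on a ray that crosses the segment. Pythagoras' theorem gives
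\begin{equation}\label{rhostar}
\rho_*^2=\frac{\ell^2}{4}+\left[\sqrt{1-\frac{(b_c-b_u)^2}{4\ell^2}}-h\right]^2 .
\end{equation}

We can also dispense with the factorisation predictions. By Eq.~(\ref{sinG}), $G\le\arcsin\rho$, with equality at $b=1-\rho^2$. For unknown SM rates, the sharp bounds are therefore
\begin{equation}\label{free}
\arcsin\rho_c+\arcsin\rho_u\ge|\Delta\varphi|,\qquad \max(\rho_c,\rho_u)\ge\sin\frac{|\Delta\varphi|}{2}.
\end{equation}

\paragraph{Application to the data.}
The central inputs of Ref.~\cite{FMproc}, where $\Delta\varphi=-(61\pm20)^\circ$, give $\ell^2=0.558$, $h=0.631$ and $\rho_*=0.52$. Even at $|\Delta\varphi|=41^\circ$, Eq.~(\ref{free}) requires $\max(\rho_c,\rho_u)\ge0.35$ for any branching ratios. Within that $1\sigma$ range, the figure of 30\% could thus apply to one path, but not to both.

For Run~2 we keep their reference value $\phi_s+\gamma=(65\pm7)^\circ$. Then $\Delta\varphi=-(7\pm14)^\circ$ at $\cA=0$, and the central value reaches $-20^\circ$ at the edge of Table~\ref{tab}. The rates in Eq.~(\ref{bnew}) require
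\begin{equation}
\rho_c\ge0.22\pm0.11,\qquad \rho_u\ge0.32\pm0.14 .
\end{equation}
For the central rates, $\rho_*=0.32$ as long as $|\Delta\varphi|\le15^\circ$, and $\rho_*=0.33$ at $20^\circ$. The minimum is now set by the rates, and no new weak phase is needed.

According to Eq.~(\ref{crit}), NP with $\rho_c=0.32$ could have produced $|a_c|$ as large as $0.5$. Equation~(\ref{limit}) excludes most of this range. For a single NP amplitude, the relation $ab=2\rho\sin\delta\sin\varphi$ \cite{FM2} converts it into the upper bound
\begin{equation}
|\rho_c\sin\delta_c\sin\varphi_c|<0.06\qquad\text{(90\% C.L., for $b_c=0.61$)}.
\end{equation}

\paragraph{Multi-body final states.}
For decays such as $B_s^0\to D_s^\mp K^\pm\pi^+\pi^-$ \cite{DsKpipi}, the amplitudes are vectors in the Hilbert space of phase-space and spin configurations, with $\bar f$ mapped to $f$ by CP. We replace $Tz_c,T\bar z_c,Uz_u,U\bar z_u$ in Eq.~(\ref{amps}) by vectors $Z_c,\bar Z_c,Z_u,\bar Z_u$, and products in Eq.~(\ref{coeff}) by scalar products $(\cdot\,,\cdot)$. Only the norms of the SM vectors $T$ and $U$ are taken as known. We set
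\begin{equation}
\rho_c^2=\frac{\|Z_c-T\|^2+\|\bar Z_c-T\|^2}{2\|T\|^2},
\end{equation}
and likewise for $\rho_u$. The integrated rates determine the coherence factors \cite{AS}
\begin{equation}
\kappa_F^2=\frac{s_F^2+d_F^2}{(1+\eta\cA)^2-c_F^2}\le1 .
\end{equation}
\emph{The criterion (\ref{crit}) remains necessary and sufficient if $|\Delta\varphi|$ is replaced by the angle $\Omega\in[0,90^\circ]$ with}
\begin{equation}\label{Omega}
\cos2\Omega=\kappa_f\kappa_{\bar f}\cos2\Delta\varphi+\sqrt{(1-\kappa_f^2)(1-\kappa_{\bar f}^2)} .
\end{equation}
For equal coherence factors this is $\sin\Omega=\kappa|\sin\Delta\varphi|$.

For the proof, let $n_i,\bar n_i$ be the unit vectors along $Z_i,\bar Z_i$, and define $\theta_i\in[0,90^\circ]$ by $\cos2\theta_i={\rm Re}\,(n_i,\bar n_i)$. Equation~(\ref{key}) still holds, with $\omega$ the real angle between $Z+\bar Z$ and the SM vector. The first two conditions in Eq.~(\ref{crit}) and $\theta_i\le\Theta_i$ follow as before.

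The measured overlaps $\zeta=(n_c,\bar n_u)$ and $\zeta'=(\bar n_c,n_u)$ have moduli $\kappa_f,\kappa_{\bar f}$ and relative phase $2\Delta\varphi$. Map each overlap to the unit hemisphere by $\zeta\mapsto(\zeta,p)$, with $p=\sqrt{1-|\zeta|^2}$. Then $2\Omega$ is the spherical distance between the two images. For unit vectors $x,x',y$, decomposing $x$ and $x'$ along and orthogonal to $y$ gives
\begin{equation}
{\rm Re}\,(x,x')\le{\rm Re}\big[(x,y)(x',y)^*\big]+\sqrt{1-|(x,y)|^2}\sqrt{1-|(x',y)|^2}.
\end{equation}
Changing one vector in an overlap thus moves its image by at most the angle between the old and new vectors. The chain $(n_c,\bar n_u)\to(\bar n_c,\bar n_u)\to(\bar n_c,n_u)$ and the triangle inequality give $\Omega\le\theta_c+\theta_u\le\Theta_c+\Theta_u$.

For sufficiency, split $\Omega=\theta_c+\theta_u$ with $0\le\theta_i\le\Theta_i$. On a shortest arc in the hemisphere from $(\zeta,p)$ to $(\zeta',p')$, take the point $(\zeta_0,p_0)$ at distance $2\theta_c$ from the start. With orthonormal vectors $e_1,e_2$, choose
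\begin{equation}
\bar n_u=e_1,\quad n_c=\zeta^*e_1+p\,e_2,\quad \bar n_c=\zeta_0^*e_1+p_0e_2,\quad
n_u=\zeta'\bar n_c+p'(p_0e_1-\zeta_0e_2).
\end{equation}
These unit vectors have the required overlaps and angles. The norms of $Z_i$ and $\bar Z_i$ follow from $b_i$ and $a_i$. Taking each SM vector parallel to $e^{-i\omega_i}(Z_i+\bar Z_i)$, with $\omega_i$ as above, gives the required $\rho_i$.

\section{Conclusions}

The published $B_s^0\to D_s^\mp K^\pm$ fit constrains direct CP violation even though it assumes its absence. We have derived the response of the fit, checked our description against the published errors, and obtained the limits (\ref{limit}) and (\ref{small}) on the asymmetry of the $b\to c\bar us$ path. The CP-averaged branching ratios are unaffected by direct CP violation and $\gamma_{\rm eff}$ is fairly stable, but $\delta_s$ is very sensitive to it.

We have also solved the NP problem of Fleischer and Malami for any number of amplitudes with arbitrary phases, including multi-body final states. For $\rho_c,\rho_u<1/\sqrt2$ the criterion (\ref{crit}) is exact, and the smallest NP contributions are those without strong phases.

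The numerical limits reinterpret five published coefficients, using Gaussian errors and an approximate treatment of the acceptance and the systematic correlations. They show no sign of new CP violation, and they leave $a_u$ and $\theta_c-\theta_u$ open. A fit to the existing events with $\cA$ and $c_+$ as free parameters would measure both asymmetries and remove the degeneracy with $\delta_s$. Its results could be inserted directly into Eq.~(\ref{crit}).

\end{document}
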